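# The homotopy type of the space of universally tight contact structures on torus bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiges and Gonzalo found essential loops in the space of contact structures on torus bundles over the circle. We determine the full homotopy type of every universally tight component of this space, for every monodromy. Each such component is a homotopy circle or is contractible. Each Geiges–Gonzalo loop is a homotopy equivalence onto its component.

## 1. Introduction

Contact structures are positive and cooriented, and $\Xi(M)$ is the space of contact structures on $M$. Let $T^2=(\mathbb R/2\pi\mathbb Z)^2$. For $A\in SL_2(\mathbb Z)$, let $M_A$ be the quotient of $T^2\times\mathbb R$ by $(p,t)\mapsto(Ap,t+1)$. For $f:\mathbb R\to\mathbb R$ with $f'>0$, put
$$\xi_f=\ker\big(\cos f(t)\,dx-\sin f(t)\,dy\big).$$
This structure descends to $M_A$ exactly when $f(t+1)=\tilde A(f(t))$, where $\tilde A:\mathbb R\to\mathbb R$ is some lift of the action of $A$ on rays of covectors. The structure $\zeta^n$ on $T^3$ is the case $A=I$, $f=2\pi nt$.

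### Previous results

* Geiges and Gonzalo [GG] showed that the loop which turns the planes of $\xi_f$ through $2\pi$ has infinite order in $\pi_1\Xi(M_A)$. Bourgeois [Bo] reproved this with contact homology.
* Geiges–Klukas [GK] and Giroux–Massot [GM] proved $\pi_1(\Xi(T^3),\zeta^n)\cong\mathbb Z$. An earlier unpublished proof by Bourgeois and Ngô is recorded in [GK].
* Eliashberg and Mishachev [EM] determined the full homotopy type of the space of tight structures on the ball and on $S^3$. Fernández, Martínez-Aguinaga and Presas [FMP] treated $S^1\times S^2$, standard handlebodies, and Legendrian circle bundles over surfaces with *non-empty* boundary.
* The tight structures on $M_A$ were classified up to isotopy by Giroux [G2] and Honda [H2].

To my knowledge, the higher homotopy groups have not been determined for a tight structure on any torus bundle, including $T^3$. Nor has the fundamental group been determined for Nil or Sol torus bundles.

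### New results

**Theorem A.** *Let $A\in SL_2(\mathbb Z)$, and let $Y$ be a component of $\Xi(M_A)$ consisting of universally tight structures.*

1. *If $Y$ contains some $\xi_f$ with $f$ unbounded, then $Y\simeq S^1$. Any loop $\xi_{f_r}$, $r\in[0,1]$, with $f_0=f$ and $f_1=f\pm2\pi$ is a homotopy equivalence $S^1\to Y$.*
2. *If $Y$ contains some $\xi_f$ with $f$ bounded, then $Y$ is contractible. This occurs only if $\operatorname{tr}A\ge2$ and $A\neq I$.*
3. *If $Y$ contains no $\xi_f$, then either $\operatorname{tr}A=2$ and $Y\simeq S^1$, or $\operatorname{tr}A=-2$ and $Y$ is contractible.*

The loops constructed in [GG] are those of case 1. The indexing convention of [GG, §5], read literally, also includes the structures of case 2. These must be excluded there, since they carry no essential loop.

Let $\mathrm{Cont}_0$ denote the group of contactomorphisms that are smoothly isotopic to the identity.

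**Corollary B.** *The translations preserving $\zeta^n$ give a weak equivalence $T^2\times\mathbb Z/n\to \mathrm{Cont}_0(T^3,\zeta^n)$. If $|\operatorname{tr}A|>2$, then $\mathrm{Cont}_0(M_A,\xi_f)$ is weakly equivalent to $\mathbb Z$ for unbounded $f$, and is weakly contractible for bounded $f$.*

We deduce Theorem A from the statement that every family of universally tight structures on $M_A$ can be made symmetric (Theorem 9).

The difficulty in the closed case is that convex fibres have varying slopes and arbitrarily many dividing curves. We allow all of them. A slicing lemma reduces the problem to thickened tori, then to solid tori, and finally to balls. Cutting along several levels goes back to Hatcher [Ha1] and, for paths of convex surfaces, to Colin [Co]. Reducing parametric questions to [EM] is the strategy of [FMP]. We do not use the classification of tight structures on thickened tori or torus bundles.

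## 2. Preliminaries

### Spaces

Let $N$ be an oriented 3-manifold without boundary. Fix a *germ at infinity*, that is, a contact structure outside an unspecified compact set. We regard $\Xi(N)$ as a simplicial set. Its $d$-simplices are the continuous $\Delta^d$-families of contact structures that agree with the germ outside a common compact set.

For closed $N$ this is the singular complex of the usual space, which has CW type. For a compact manifold with a prescribed germ along its boundary, we apply the definition to the interior.

The tight structures $\Xi^t$ and the universally tight structures $\Xi^{ut}$ are unions of components, by Gray's theorem. "Equivalence" and "contractible" are meant in the weak sense. An equivalence restricts to an equivalence over any union of components of its target.

For simplicial subsets $Y_i$ and a finite non-empty index set $\sigma$, write $Y_\sigma=\bigcap_{i\in\sigma}Y_i$. We use two standard facts.

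**(G)** If $X\cap Y_\sigma\to Y_\sigma$ is an equivalence for all $\sigma$, then so are $X\cap\bigcup Y_i\to\bigcup Y_i$ and $X\to X\cup\bigcup Y_i$.

**(N)** If every $Y_\sigma$ is empty or contractible, then $\bigcup Y_i$ is equivalent to the nerve of the cover.

### Results used

A *direction* is a circle subgroup of $T^2$. Let $a\neq b$ be directions. A germ along $T^2\times\{t\}$ is *standard with ruling $a$* if it is given by
$$\cos\lambda\,dy-\sin\lambda\,dt. \tag{1}$$
Here $\lambda:T^2\to\mathbb R/2\pi\mathbb Z$ is a homomorphism vanishing on $b$, $dy$ is a constant form vanishing on $a$, and $d\lambda\wedge dy>0$. This germ is $b$-invariant. The torus is convex, its dividing curves are $b$-orbits, and the $a$-orbits are Legendrian rulings.

A compact oriented surface is *admissible* if each boundary circle is Legendrian of one of the following types.

(i) It is a ruling of a standard germ, and nearby the surface is $\{y=\text{const}\}$.

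(ii) Nearby, the contact form restricts to $u(\tau)dx+h(\tau)d\tau$ with $x\in S^1$, and the circle is a simple zero of $u$.

A circle of type (ii) attracts or repels the characteristic foliation, and no dividing set meets it.

**(C1)** An admissible surface can be made convex by a $C^\infty$-small isotopy fixed near its boundary. Near boundary of type (i), the transverse contact field can be taken to generate $b$. See [G1] and [H1, Prop. 3.1 and its proof].

**(C2)** Suppose two germs along an admissible surface $\Sigma$ agree near $\partial\Sigma$ and make $\Sigma$ convex, with signed dividing sets isotopic rel boundary. Then a structure with the first germ can be deformed to one with the second. The deformation has compact support in $\operatorname{int}\Sigma\times(-\varepsilon,\varepsilon)$, for an arbitrarily thin product neighbourhood. This combines Giroux's realisation and reconstruction lemmas; see [G1] and [GM, §1].

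**(C3)** In a tight manifold, a convex admissible surface other than a sphere has no contractible dividing circle (Giroux's criterion; see [G3], [H1]).

**(C4)** A corner between a standard torus and a convex surface with boundary of type (i) can be rounded, in an arbitrarily small neighbourhood, to give a convex surface. The interlacing ends of the two dividing sets join with a half-step shift, whose sense is fixed by the orientation [H1, Lemma 3.11].

**(C5)** On an open ball with any germ at infinity, $\Xi^t$ is empty or contractible. Indeed, every tight $\mathbb R^3$ is standard [E], and the space of tight structures on $\mathbb R^3$ that are standard at infinity is contractible [EM, Thm. 1.1].

**(S)** Consider unparametrised multicurves without contractible circles. In a disc or annulus, rel boundary or infinity, each component of their space is contractible. In a torus, each component of non-empty multicurves is equivalent to its subspace of linear multicurves, a homotopy circle. The same holds in a Klein bottle for multicurves parallel to the fibres of its fibration over $S^1$; all other components there are contractible. These are standard consequences of the homotopy types of surface diffeomorphism groups [Gr].

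### The slicing lemma

Let $\pi:N\to S^1$ be a fibration, and call its fibres *levels*. Let $Y$ be a union of components of $\Xi(N)$. We also allow $Y$ to be a union of components of the space of structures invariant under a (local) torus action preserving each level.

For a germ $v$ along a level, let $Y_v$ consist of the simplices that agree with $v$ on a common neighbourhood of that level. For a set $\mathcal G$ of germs, put $Y^{\mathcal G}=\bigcup_{v\in\mathcal G}Y_v$. For finite $\sigma\subset\mathcal G$, the space $Y_\sigma$ is a union of components of the product of the spaces of structures on the pieces between the levels of $\sigma$.

Call $\mathcal G$ *dense* if the following holds for each $\xi\in Y$ and each open interval $I\subset S^1$. There is a path from $\xi$, compactly supported in $\pi^{-1}(I)$, to a structure whose germ along some level over $I$ belongs to $\mathcal G$.

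**Lemma 1.** *If $\mathcal G$ is dense, then $Y^{\mathcal G}\to Y$ is an equivalence.*

*Proof.* A relative homotopy class is represented by a family $\xi_k$ over a triangulated $d$-disc $K$, in which each simplex of $\partial K$ lies in some $Y_v$. Only finitely many levels are involved. Choose disjoint closed intervals $I_0,\dots,I_d$ avoiding them. Let $\chi_j$ be a bump function of $\pi$, supported over $I_j$ and equal to $1$ over an open subinterval $I_j'$.

Choose defining forms $\alpha_k$ that are continuous in $k$, invariant if required, and independent of $k$ outside a compact set. By compactness there is $\eta>0$ such that
$$\alpha_k+r\chi_j(\alpha_{k'}-\alpha_k),\qquad r\in[0,1],$$
is contact whenever $\operatorname{dist}(k,k')<\eta$.

Take a fine triangulation of $K$. Let $k_{ji}$ be the barycentres of its $j$-simplices, and let $O_{ji}$ be their open stars in the barycentric subdivision. These sets cover $K$, have diameter less than $\eta$, and are disjoint for fixed $j$. Choose $\rho_{ji}:K\to[0,2]$ supported in $O_{ji}$ so that the interiors of the sets $\{\rho_{ji}=2\}$ cover $K$.

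For $k\in O_{ji}$ define a path from $\xi_k$, parametrised by $[0,2]$ and supported over $I_j$. First use the linear path above with $k'=k_{ji}$. The structure then equals $\xi_{k_{ji}}$ over $I_j'$. Next use one fixed path supplied by density for $\xi_{k_{ji}}$ and $I_j'$.

Run these paths up to time $\rho_{ji}(k)$, simultaneously for all $j$. Their supports are disjoint and miss the levels used on $\partial K$. At the end, the family has a constant germ from $\mathcal G$ on each set $\{\rho_{ji}=2\}$. After subdivision, this is a homotopy of pairs into $Y^{\mathcal G}$. ∎

## 3. Invariant structures

Let $B$ be a connected oriented surface. An $S^1$-invariant form $u\,dx+\beta$ on $B\times S^1$ is a positive contact form exactly when
$$u\,d\beta+\beta\wedge du>0. \tag{2}$$
Its *diagram* is the multicurve $\Gamma=\{u=0\}$, together with the signs of $u$ on the complement. It is also the dividing set of $B\times\{pt\}$.

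If $s$ is a direction with $As=s$, an $s$-invariant structure on $M_A$ likewise has a diagram on the torus or Klein bottle $M_A/s$. In the Klein bottle case, $u$ is a section of the orientation bundle.

Giroux's criterion takes the following form; see [G3, §4].

**(C6)** If $\Gamma$ has no contractible circle, the structure is universally tight. If $\Gamma$ is disconnected and has a contractible circle, the structure is overtwisted.

Passing to covers, universal tightness over an annulus, torus or Klein bottle is equivalent to the absence of contractible circles.

A *layer* is a manifold $T^2\times[t_0,t_1]$ with prescribed boundary germs. A germ along $T^2\times\{t\}$ is called

* *flat* if it is $T^2$-invariant and its characteristic foliation has irrational slope;
* *$s$-convex* if it is $s$-invariant and its diagram meets the level circle transversally in a non-empty set.

An $s$-convex germ makes the torus convex, with dividing curves parallel to $s$. It is invariant under no other direction.

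The next lemma is a parametric form of Lutz's classification [Lu].

**Lemma 2.**

(a) *The diagram map is an equivalence from the invariant structures onto a union of components of the space of signed multicurves.*

(b) *On $B\times S^1$, every non-empty signed multicurve with the prescribed germ at infinity is a diagram.*

(c) *On a layer with flat ends, the inclusion of the $T^2$-invariant structures into the universally tight $s$-invariant ones is an equivalence. On $M_A$, with $As=s$, it is an equivalence onto the components whose diagrams are empty or parallel to the fibres.*

(d) *If a circle $\ell\subset B$ meets $\Gamma$ transversally in a non-empty set, an invariant deformation supported near $\ell$ makes the germ along $\ell\times S^1$ standard, with any prescribed ruling.*

*Proof.* (a) Over a simplex, isotopy extension makes a family of multicurves constant, and isotopies of the base lift equivariantly. For a fixed signed multicurve, fix a defining function $u$. Each structure with this diagram has a unique form with this $u$, and (2) is a convex condition on $\beta$. So the map is a trivial fibration onto a union of components.

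(b) Choose $u$, and choose $\beta_0$ with the prescribed germ at infinity and with $\beta_0\wedge du>0$ along $\Gamma$. Then (2) holds outside a compact subset of $B\setminus\Gamma$.

On a component $R$ of $B\setminus\Gamma$, condition (2) reads $d(\beta/u)>0$. The region $R$ is adjacent to $\Gamma$, near which $d(\beta_0/u)$ is positive with infinite integral. Hence $R$ carries an area form $\omega$ such that $\omega-d(\beta_0/u)$ has compact support and integral zero. Write this difference as $d\gamma$ with $\gamma$ compactly supported, and take $\beta=\beta_0+u\gamma$. Only finitely many regions need this correction.

(c) The proof of (a) applies to $T^2$-invariant structures and horizontal multicurves. If a horizontal multicurve is the diagram of an $s$-invariant structure, choose $u=u(t)$ and average the form over $T^2$. By convexity the result is contact. Now apply (S).

(d) Isotope $\Gamma$ near $\ell$ to the diagram of the desired standard germ. Apply (b) to thin strips on the two sides of $\ell$, and then apply (a). ∎

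**Partners.** Let $\mu$ be a system of disjoint arcs pairing the marked points on a circle, and lying in a disc or collar on one side of it. Its *partner* $\mu^*$ is its mirror image on the other side, rotated by one marked point.

The union $\mu\cup\mu^*$ is a single circle, which is essential in the collar case. This is clear for two marked points. In general, an innermost arc and its copy form a zigzag. Straightening the zigzag removes two marked points and preserves the partner relation.

Suppose the diagram of an invariant layer has only boundary-parallel arcs $D$ at a convex end. A *cap* for $D$ is an invariant layer attached to this end, with diagram $D^*$ and a flat far end. Caps exist by Lemma 2(b).

## 4. Solid tori

The following argument uses Honda's idea of attaching templates [H3].

**Lemma 3.** *Let $S$ be a disc or annulus and $\ell$ a boundary circle. Give $S\times S^1$ an invariant structure whose diagram $\Gamma$ has no contractible circle, and which is standard along $\ell\times S^1$ with rulings $\ell\times\{pt\}$. Let $S'$ be a convex admissible surface that agrees with $S\times\{pt\}$ near $\ell$ and otherwise lies in the interior. If a dividing arc of $S'$ cuts off a half-disc with base $e\subset\ell$, then so does an arc of $\Gamma$.*

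*Proof.* Induct on the number of marked points in $e$. Let $\mu$ be the system of dividing arcs of $S'$ in the closed half-disc. By induction, all arcs of $\mu$ except the outermost one also occur in $\Gamma$.

Use Lemma 2(b) to attach an invariant collar along $\ell$, with standard new boundary, as follows. Its diagram contains $\mu^*$, drawn in a half-disc on $e$, and arcs running from all other marked points to the new boundary. If there are no other marked points, add one small arc at the new boundary.

The extension of $S'$ has the contractible dividing circle $\mu\cup\mu^*$. By (C3) the enlarged manifold is overtwisted, so by (C6) its diagram has a contractible circle. This circle must use $\mu^*$.

The arcs of $\mu^*$ and the inner arcs of $\mu$ form a single path joining the ends of $e$. This path closes up only if an arc of $\Gamma$ joins the ends of $e$, since all marked points outside $e$ lead to the new boundary. The resulting circle is contractible only if that arc is parallel to $e$. ∎

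Let $C_r$ be the number of non-crossing pairings of $2r$ points on a circle. The next lemma is essentially known; see [G3], [H2] for components, and compare [Vo], [FMP] for higher homotopy.

**Lemma 4.** *Let $W$ be an open solid torus with a germ at infinity.*

(a) *If $W$ is exhausted by compact solid tori with convex boundary and $2r$ longitudinal dividing curves, then $\Xi^t(W)$ has at most $C_r$ components, all contractible.*

(b) *If $W=B\times S^1$ and the germ is invariant with non-compact diagram, then the inclusion of the tight invariant structures into $\Xi^t(W)$ is an equivalence.*

*Proof.* First consider $D^2\times S^1$ with a standard invariant boundary germ ruled by meridians. Let $Y$ be a component of tight structures.

By (C1) and (C3), some structure in $Y$ has a convex meridian disc whose dividing set $\Gamma$ consists of $r$ arcs. By (C2) and (C5), $Y$ contains an invariant structure $\xi_\Gamma$ with this diagram. By Gray's theorem and Lemma 3, every convex admissible meridian disc, for every structure in $Y$, has dividing set isotopic to $\Gamma$. Thus the components correspond bijectively to the $C_r$ pairings.

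Take the meridian discs as levels. By (C1) and (C2), the germs of $\xi_\Gamma$ along them form a dense set for $Y$. Every $Y_\sigma$ contains $\xi_\Gamma$ and is contractible by (C5). So $Y$ is contractible, by (N) and Lemma 1. With Lemma 2(a) and (S), this proves both statements in the standard case.

In general, make the boundaries of the exhausting solid tori standard. In (a) use (C2). In (b) use Lemma 2(d) and the equivariant Gray theorem. Then $\Xi^t(W)$ is an increasing union of unions of components of the spaces just treated, and both statements pass to the union. ∎

## 5. Layers

Let $P=T^2\times[t_0,t_1]$, with germs $v_0,v_1$ along its boundary tori $T_0,T_1$. When $v_0$ is $a$-convex, choose coordinates in which $a$ is the $x$-direction.

We need one computation. Let $\delta$ be an arc in the base of an $a$-invariant structure, transverse to the diagram. On $\delta\times S^1$ the form restricts to $u(\tau)dx+h(\tau)d\tau$, where $u$ has simple zeros. With suitable orientations, adding $w(\tau)dz$ gives a contact form exactly when
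$$u'w-uw'>0. \tag{3}$$
So $w/u$ decreases from $+\infty$ to $-\infty$ between consecutive zeros of $u$. The annulus is therefore convex, with one dividing circle between any two consecutive zeros. The region containing a zero has the sign of $u'$ there.

Conversely, any $u$ with simple zeros comes from an invariant germ along $\delta\times S^1$, extending given germs at the ends. Indeed, (2) can be arranged at the zeros by the choice of $\beta$, and elsewhere by the choice of its normal derivative.

### Equal directions

**Proposition 5.** *If $v_0$ and $v_1$ are both $a$-convex, the inclusion of the tight $a$-invariant structures into $\Xi^t(P)$ is an equivalence.*

*Proof.* On $\operatorname{int}P$ use the fibration $\pi=y+\varphi(t)$, where $\varphi=1/|t-t_i|$ near $t_i$. Each level lies over a line in the base that spirals towards both ends. Near each end this line crosses the prescribed diagram transversally and infinitely often.

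Let $\mathcal G$ consist of the $a$-invariant germs along levels whose diagram is transverse to the line. By Sard's theorem, $\mathcal G$ is dense for the invariant structures.

It is also dense for $\Xi^t(P)$. Given $\xi$, truncate a level at two Legendrian orbits, beyond which $\xi$ agrees with the prescribed germs. This gives an admissible annulus, which we make convex. By (C3) its dividing set consists of $j$ essential circles, and $j\ge1$ by Stokes' theorem. By (3), an invariant germ with $j-1$ zeros between the two orbits has the same signed dividing set. Now apply (C2).

For finite $\sigma\subset\mathcal G$, each piece between levels is a solid torus as in Lemma 4(b). So the inclusion is an equivalence over every $\sigma$. Conclude by (G) and Lemma 1. ∎

### Different directions

This is the main step. No circle action preserves both boundary germs.

**Proposition 6.** *Let $v_0$ be $a$-convex. Let $v_1$ be the standard germ (1), invariant under $b\neq a$ and with ruling $a$. Then every component of $\Xi^{ut}(P)$ is contractible. It contains a structure that is flat along some level $t=c$, is $a$-invariant below it, and is $b$-invariant above it.*

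*Proof.* Fix $c\in(t_0,t_1)$ and put $P_+=T^2\times[c,t_1]$. Use levels $y+\varphi(t)=\text{const}$ that spiral towards $T_0$ as above, with $\varphi=0$ near $[c,t_1]$. We may assume $d\lambda(\partial_x)>0$.

**Step 1: models.** Let $D$ be a system of boundary-parallel arcs in the annulus $P_+/b$, pairing the marked points on $T_1/b$. Let $\epsilon$ be the sign of its annular complementary region. By Lemma 2(b), fix a $b$-invariant structure on $P_+$ with diagram $D$ and with flat germ at $c$ of the form
$$\epsilon\,(dy+g(t)\,d\lambda),\qquad g'>0,\quad g(c)>0 .$$
A *$D$-model* is a structure that equals this one near $P_+$ and is $a$-invariant below $c$. A *model germ* is a germ along a level with the same properties, whose $a$-diagram is transverse to the level.

In $P_+$, the generator of $b$ is a contact field transverse to the levels. The resulting dividing set is the lift $\mu$ of $D$. Near $c$, in the notation of (3), we have $w=\epsilon$ and $u/w=g\,d\lambda(\partial_x)>0$. Hence $w$ does not vanish between the last zero of $u$ and $c$.

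So the dividing set of a model germ consists of $\mu$ and one circle between each pair of consecutive zeros of $u$.

**Step 2: the pieces.** Let $W$ be a piece cut out by finitely many model germs. We claim that the inclusion of the tight models on $W$ into $\Xi^t(W)$ is an equivalence.

Truncate the spiralling end of $W$, beyond the support of a given compact family. We obtain a solid torus $W_\delta$ bounded by a strip of $T_1$ and an annulus $\delta\times S^1$. Here $\delta$ is a U-shaped arc that, below $c$, crosses the $a$-diagram transversally in $2r>0$ points. It suffices to prove the claim for $W_\delta$.

By Step 1, the dividing set on $\delta\times S^1$ consists of $2r-1$ circles and a copy of $\mu$ at each end. Rounding the two corners by (C4) joins these copies with a total shift of one step. They become partners and form one more essential circle. By Lemma 4(a), $\Xi^t(W_\delta)$ has at most $C_r$ components, all contractible.

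By Lemma 2 and (S), the models without closed diagram curves form exactly $C_r$ contractible components. The other models are overtwisted by (C6). It remains to show that the former are tight and lie in distinct components of $\Xi^t(W_\delta)$.

Attach to $P_+$ a cap for $D$ whose far germ is $-\epsilon(dy+g\,d\lambda)$ with $g<0$. The resulting layer $Q$ has a single essential circle as its $b$-diagram. By Lemma 2(c), $Q$ is isotopic rel ends to a $T^2$-invariant layer whose characteristic direction passes through $b$ exactly once. Across this layer the coefficient ratio $g$ increases from $g(c)>0$ to $+\infty$, and then from $-\infty$ to a negative number. It never vanishes, so the $a$-diagram of this layer is empty.

Let $\tilde Q$ be the cover of $Q$ that unwinds $y$. Then $W_\delta$ embeds in $(W_\delta\cap\{t\le c\})\cup\tilde Q$. After the isotopy of $Q$, the interior of this union is an $a$-invariant open solid torus. Its diagram is just that of the model below $c$, and the embedding is the same for all models. Tightness now follows from (C6), and distinctness from Lemma 4(b). This proves the claim.

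**Step 3: a component with one suitable annulus.** Let $Y$ be a component of $\Xi^t(P)$. Truncate levels at Legendrian orbits $L$ close to $T_0$. Assume:

$(*)$ For some $\xi\in Y$, a truncated level is convex and its dividing arcs are the lift $\mu$ of some $D$.

Let $j$ be the number of dividing circles on this annulus. The region containing $L$ has sign $(-1)^j\epsilon$, so this is the sign of $u$ just after $L$. Since $u(c)$ has sign $\epsilon$, there is a model germ with exactly $j$ further zeros. It has the same signed dividing set. By (C2), and Step 2 for a single germ, $Y$ contains a $D$-model $\xi_0$.

Cap the $a$-diagram of $\xi_0$ at $T_0$. By Lemma 2(c), the part below $c$ is then isotopic rel ends to a $T^2$-invariant layer. Thus $(P,\xi_0)$ embeds, by the identity near $T_1$, in a $b$-invariant layer whose diagram consists of $D$ and essential circles.

Pass to the finite cover in which $a$ and $b$ form a basis of $H_1$. Annuli in the direction $a$ lift homeomorphically. Lemma 3 and Gray's theorem give:

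$(**)$ For every structure in $Y$, the following holds. Every convex admissible annulus with one boundary on a ruling of $T_1$, and the other of type (ii) in the interior, has $\mu$ as its system of dividing arcs.

By (C1), (C2) and the sign count above, the model germs are therefore dense for $Y$. They are dense for the models by Sard's theorem. Step 2, (G) and Lemma 1 show that the inclusion into $Y$ of the $D$-models lying in $Y$ is an equivalence.

The space of tight models has contractible components, by Lemma 2(a) and (S). Since $Y$ is connected, it is contractible.

**Step 4: $(*)$ holds if $Y$ is universally tight.** Make a truncated level $\Sigma$ convex. All its dividing arcs end on $T_1$. If $a,b$ form a basis, then $\Sigma\cap P_+$ projects diffeomorphically to $P_+/b$, so $(*)$ is automatic.

In general, let $\hat P$ be the finite cover in which $a,b$ form a basis. It is tight, so $(**)$ holds in $\hat P$. All lifts of $\Sigma$ therefore induce the same arc system on the marked points of $\hat T_1/b$. The deck group permutes these lifts, so the arc system is deck-invariant. Hence it is the lift of some $D$. ∎

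### General layers

**Proposition 7.** *Suppose each of $v_0,v_1$ is flat or is $s$-convex for some direction $s$.*

(a) *Every component of $\Xi^{ut}(P)$ is contractible.*

(b) *Suppose both germs are $H$-invariant, where $H$ is a direction or $T^2$. Then the inclusion of the universally tight $H$-invariant structures into $\Xi^{ut}(P)$ is an equivalence.*

*Proof.* (a) A compact family agrees with $v_0,v_1$ on fixed collars. At a convex end, use its given direction. At a flat end, choose any rational characteristic direction occurring in the collar. Call these directions $a$ and $b$.

By Lemma 2, invariant deformations in the collars create an $a$-convex level near $T_0$ and a $b$-convex level near $T_1$. If $a\ne b$, we can make the second one standard with ruling $a$. Apply the same deformations to the whole family. A spherical family then contracts between these levels, by Proposition 5 or 6.

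(b) Both spaces have contractible components, so only $\pi_0$ is at issue. By Proposition 5 we may assume that at least one end is flat.

For surjectivity, choose $a\neq b$ in the argument for (a). Proposition 6 gives a structure that is $a$-invariant below a flat level and $b$-invariant above it. By Lemma 2(c), each of these two parts that has two flat ends can be made $T^2$-invariant. The result is $H$-invariant.

For injectivity, Lemma 2(c) lets us assume that $H$ is a direction. At each flat end attach an $H$-invariant layer whose diagram is one boundary-parallel arc at its new, convex end. If two invariant structures lie in the same component, their extended diagrams are isotopic by Proposition 5. Their original diagrams then have the same arcs and the same number of circles. Now apply Lemma 2(a). ∎

Let $\mathcal F$ denote the set of flat germs along interior tori $T^2\times\{t\}$.

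**Proposition 8.** *If $v_0$ is $a$-convex and $v_1$ is $b$-convex, with $a\neq b$, then $\Xi^{ut}(P)^{\mathcal F}\to\Xi^{ut}(P)$ is an equivalence.*

*Proof.* Fix a component $Y$. It is contractible, and $Y^{\mathcal F}\ne\emptyset$ by Proposition 6 and the proof of Proposition 7(a). We must show that $Y^{\mathcal F}$ is contractible.

Let $\sigma$ consist of flat germs at $c_1<\dots<c_p$. By Proposition 7(b), each component of $\Xi^{ut}(P)_\sigma$ contains a *normal form*. This is a structure that is $a$-invariant below $c_1$, $T^2$-invariant between $c_1$ and $c_p$, and $b$-invariant above $c_p$. The components are classified by:

* the arc systems $D_0,D_1$ of the two outer diagrams;
* the numbers of circles in these diagrams;
* the angles of rotation between consecutive $c_i$.

*The systems $D_0,D_1$ depend only on $Y$.* Take two normal forms $\xi,\xi'\in Y$, possibly for different $\sigma$. Attach to both the same cap for $D_1(\xi)$. By Lemma 2(c), the capped $\xi$ is isotopic to a universally tight $a$-invariant structure with arcs $D_0(\xi)$.

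Hence the capped $\xi'$ is universally tight too. Lemma 2(c) therefore makes it $a$-invariant, with arcs $D_0(\xi')$. Proposition 7(b) gives $D_0(\xi)=D_0(\xi')$. The argument for $D_1$ is symmetric.

*Angles.* Now cap both ends. Each normal form becomes isotopic rel $\sigma$ to a $T^2$-invariant structure. Normalise its angle function $f$ at the bottom of the lower cap. By Proposition 7(b), the value of $f$ at the top depends only on $Y$.

Let $\theta_0$ be the first angle in this range with characteristic direction $a$, and $\theta_1$ the last with characteristic direction $b$. Each cap closes its arc system into exactly one circle. So the remaining invariants in the list amount to lifts
$$\theta_0<f(c_1)<\dots<f(c_p)<\theta_1$$
of the angles of the germs in $\sigma$. By Lemma 2(b), every such sequence of lifts is realised by a normal form with arcs $D_0,D_1$ and the given total rotation. This normal form is universally tight, because its capped version is isotopic to a $T^2$-invariant structure.

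*The nerve.* Let $\Pi$ be the set of pairs $(v,\theta)$, where $v\in\mathcal F$ and $\theta\in(\theta_0,\theta_1)$ lifts the angle of $v$. Order $\Pi$ by requiring both the level and the angle to increase strictly. Every finite subset has an upper bound, so the order complex of $\Pi$ is contractible.

Each chain in $\Pi$ determines one component of the corresponding $\Xi^{ut}(P)_\sigma$. This component is contained in the component of each subchain, since forgetting a level preserves the remaining invariants. As $\Pi$ is connected, all these components lie in $Y$.

The components belonging to single elements of $\Pi$ thus cover $Y^{\mathcal F}$. Their finite intersections are contractible for chains, by Proposition 7(a), and are empty otherwise. By (N), $Y^{\mathcal F}$ is contractible. ∎

## 6. Torus bundles

Let $H$ range over $T^2$ and the directions preserved by $A$. Let $X^H$ be the space of universally tight structures on $M_A$ whose lift to $T^2\times\mathbb R$ is $H$-invariant. Two different $X^H$ intersect in $X^{T^2}$. Let $X=\bigcup_HX^H$, as a union of simplicial sets.

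**Theorem 9.** *The inclusion $X\to\Xi^{ut}(M_A)$ is an equivalence.*

*Proof.* Put $Y=\Xi^{ut}(M_A)$, and take the torus fibres as levels. Let $\mathcal F$ be the set of flat germs, and let $\mathcal C$ be the set of germs that are $s$-convex for some direction $s$. Put
$$U=Y^{\mathcal F\cup\mathcal C},\qquad Z=X\cup Y^{\mathcal F}.$$
It suffices to show that the four inclusions
$$X\longrightarrow Z\longleftarrow Z\cap U\longrightarrow U\longrightarrow Y$$
are equivalences, since they commute with the inclusions into $Y$.

**$U\to Y$.** By (C1)–(C3), $\mathcal C$ is dense. Apply Lemma 1.

**$X\to Z$.** Let $\sigma\subset\mathcal F$ be finite and non-empty. By Proposition 7(b), $X^H\cap Y_\sigma\to Y_\sigma$ is an equivalence for every $H$. By (G), $X^{T^2}\cap Y_\sigma\to X\cap Y_\sigma$ is an equivalence, and hence so is $X\cap Y_\sigma\to Y_\sigma$. Apply (G) again.

**$Z\cap U\to Z$.** By (G) and Lemma 1, it suffices to show that $\mathcal F\cup\mathcal C$ is dense for each $X^H$. This is clear for $H=T^2$.

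Let $H$ be a direction, and consider a strip of levels in the base. If the diagram meets the strip, an isotopy makes it cross some level transversally in a non-empty set. This gives a germ in $\mathcal C$.

Otherwise the form over the strip is $\pm(dx+\beta)$ with $d\beta>0$. Let $\bar\beta$ be the $y$-average of $\beta$, and write $\bar\beta-\beta=dh+\kappa\,dt$ for functions $h,\kappa$. For a cutoff function $\chi(t)$, the forms $\beta_r=\beta+r\,(d(\chi h)+\chi\kappa\,dt)$ satisfy
$$d\beta_r=(1-r\chi)\,d\beta+r\chi\,d\bar\beta>0 .$$
Where $\chi\equiv1$ we have $\beta_1=\bar\beta$, so some level there is flat.

**$Z\cap U\to U$.** By (G), we must show that $Z\cap Y_\sigma\to Y_\sigma$ is an equivalence for each finite non-empty $\sigma\subset\mathcal F\cup\mathcal C$. If $\sigma$ contains a flat germ, then $Y_\sigma\subset Z$. So assume $\sigma\subset\mathcal C$. Its levels cut $M_A$ into layers, and there are two cases.

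* Some layer $P$ has different directions at its two ends. Then $X\cap Y_\sigma=\emptyset$. Let $E$ be the union of the $Y_{\sigma\cup\{v\}}$ for flat germs $v$ in $P$, and let $\mathcal F'$ be the set of flat germs in the other layers.
* Every layer has equal directions at its ends. Then there is a single direction $s$, and $As=s$. Let $E=X\cap Y_\sigma=X^s\cap Y_\sigma$, and let $\mathcal F'=\mathcal F$.

In both cases,
$$Z\cap Y_\sigma=E\cup\bigcup_{v\in\mathcal F'}Y_{\sigma\cup\{v\}}.$$
For every finite $\tau\subset\mathcal F'$, including $\tau=\emptyset$, the inclusion $E\cap Y_{\sigma\cup\tau}\to Y_{\sigma\cup\tau}$ is an equivalence. This follows from Proposition 8 in the first case and from Proposition 7(b) in the second.

By (G), $E\to Z\cap Y_\sigma$ is an equivalence. Taking $\tau=\emptyset$ shows that $E\to Y_\sigma$ is one too. Hence so is $Z\cap Y_\sigma\to Y_\sigma$. ∎

### Proof of Theorem A

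By Lemma 2(c) and (G), $X$ is equivalent to the disjoint union of $X^{T^2}$ and those components of the spaces $X^s$ whose diagram is non-empty and not parallel to the fibres.

Components of the latter kind require a direction with $As=s$, so $\operatorname{tr}A=\pm2$. The base $M_A/s$ is a torus for trace $2$ and a Klein bottle for trace $-2$. By Lemma 2(a) and (S), these components are homotopy circles and contractible, respectively. Recording the signs only passes to a finite cover. This gives case 3.

A $T^2$-invariant contact form has the shape $p(t)\,dx+q(t)\,dy+h(t)\,dt$, and the contact condition does not involve $h$. So $X^{T^2}$ deformation retracts onto the structures $\xi_f$. Such a structure determines $f$ up to adding an element of $2\pi\mathbb Z$. It also determines the lift $\tilde A$, which is locally constant.

The image $J=f(\mathbb R)$ is a component of $\{\theta:\tilde A(\theta)>\theta\}$. Fix $\tilde A$ and $J$. The admissible functions are then the compositions $f\circ\psi$, where $\psi$ is an increasing diffeomorphism of $\mathbb R$ commuting with $t\mapsto t+1$. These $\psi$ form a convex set, so the space of admissible functions is contractible.

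If $J=\mathbb R$, the corresponding space of structures is the quotient of this contractible space by the covering action of $2\pi\mathbb Z$. It is a homotopy circle, generated by any path from $f$ to $f\pm2\pi$. This gives case 1.

Otherwise $\tilde A$ has fixed points and is not the identity, so $\operatorname{tr}A\ge2$ and $A\neq I$. Since $\tilde A$ commutes with translation by $\pi$, the interval $J$ has length at most $\pi$. Its translates by $2\pi\mathbb Z$ are distinct, so the component is contractible. This gives case 2.

Theorem 9 transfers these conclusions from $X$ to $\Xi^{ut}(M_A)$. ∎

### Proof of Corollary B

Gray's theorem gives a fibration $\mathrm{Cont}_0\to\mathrm{Diff}_0(M_A)\to Y$; see [GG], [GM]. By [Ha1] and [Ha2], $\mathrm{Diff}_0(T^3)$ is equivalent to the translation group $T^3$, and $\mathrm{Diff}_0(M_A)$ is contractible when $|\operatorname{tr}A|>2$.

In the first case, the translation orbit of $\zeta^n$ is the generating circle of Theorem A, and the stabiliser is $T^2\times\mathbb Z/n$. Comparing the two fibrations gives the claim. In the second case $\mathrm{Cont}_0\simeq\Omega Y$, and Theorem A applies. ∎
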